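\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PS}{{\mathcal P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pf}{\mathfrak{f}}
\newcommand{\pg}{\mathfrak{g}}
\newcommand{\pl}{\mathfrak{l}}
\newcommand{\pr}{\mathfrak{r}}
\newcommand{\ps}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trans}{\intercal}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Representation of polyhedra with bounded degrees]
{On the representation of $d$-polyhedra by $d$ inequalities of polynomially bounded degree}
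\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Averkov and Br\"ocker, every $d$-dimensional polyhedron is the solution set of $d$ polynomial inequalities. Their proof, like the earlier constructions of Gr\"otschel, Henk and others, gives no bound on the degrees in terms of the dimension and the number of facets.

We show that for a $d$-dimensional polyhedron with $m$ facets, $d$ polynomials of degree at most $100\,d\,(m+1)^4$ suffice. The polynomials are given by explicit formulas, and in fixed dimension they can be computed in polynomial time. As a consequence, the theorem of Averkov and Br\"ocker holds over every real closed field.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Br\"ocker and Scheiderer (see \cite[Sections 6.5 and 10.4]{BCR}) concerns sets of the form
\begin{equation*}
 \PS(\pp_1,\dots,\pp_l):=\left\{x\in\R^d : \pp_1(x)\geq 0,\dots,\pp_l(x)\geq 0\right\}
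\end{equation*}
with $\pp_i\in\R[x_1,\dots,x_d]$. However large $l$ may be, such a set has a description of the same kind with $d(d+1)/2$ polynomials, and for strict inequalities $d$ polynomials are enough.

Gr\"otschel and Henk \cite{GH} asked for constructions of short descriptions of polyhedra, and they gave one with at most $d^d$ polynomials for simple $d$-dimensional polytopes. Before that, Bernig \cite{Bernig} had represented every convex polygon by two polynomials. Bosse, Gr\"otschel and Henk \cite{BGH} reached $2d-1$ polynomials for arbitrary polytopes and conjectured that $d$ is the correct number. Averkov and Henk confirmed this for simple polytopes \cite{AHsimple} (see also \cite{Averkov}) and in dimension three \cite{AH3}. Finally, Averkov and Br\"ocker \cite{AB} proved it for all polyhedra. No polyhedron with a vertex can be described by fewer polynomials \cite[Corollary 2.2]{GH}.

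This settles the number of polynomials, but not their degrees. In all these constructions the degrees depend on the metric shape of the polyhedron. Averkov and Br\"ocker point out in \cite[Section 1]{AB} that their method does not bound the degrees in terms of the complexity of the input or, equivalently, that it does not work over arbitrary real closed fields. For polygons, Averkov and Bey \cite[Section 1]{ABey} observe that a bound depending only on the number of edges exists for non-constructive reasons. They also remark that it is unclear how to construct two polynomials of bounded degree even for pentagons. For degree bounds in the general theorem of Br\"ocker and Scheiderer, where a closed set is allowed $d(d+1)/2$ polynomials, see \cite{BM}. The purpose of this paper is to obtain the optimal number $d$ together with degrees that are polynomial in the number of facets.

We use the terminology of \cite{GH}, and we refer to \cite{Ziegler} for standard facts on polyhedra. A \emph{$d$-polyhedron} is a set
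\begin{equation}
 P=\left\{x\in\R^d : a^i\cdot x\leq b_i,\ 1\leq i\leq m\right\}
\label{eq:poly}
\end{equation}
with non-empty interior $\inter P$. The system in \eqref{eq:poly} is an \emph{$\mathcal H$-representation} of $P$, and polynomials with $P=\PS(\pp_1,\dots,\pp_l)$ form a \emph{$\PS$-representation}. Degree always means total degree.

\begin{definition}
Let $\deg_\PS(d,m)$ be the least number such that every $d$-polyhedron with at most $m$ facets has a $\PS$-representation by $d$ polynomials whose degrees do not exceed this number. If there is no such number, we set $\deg_\PS(d,m)=\infty$.
\end{definition}

To our knowledge, even the finiteness of $\deg_\PS(d,m)$ has been open for $d\geq 3$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $P\subset\R^d$ be a $d$-polyhedron with $m$ facets, given by an $\mathcal H$-representation. Then one can construct polynomials $\pp_0,\dots,\pp_{d-1}$ of degree at most
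\begin{equation*}
 100\,d\,(m+1)^4
\end{equation*}
such that
\begin{equation*}
 P=\PS(\pp_0,\dots,\pp_{d-1})\quad\text{and}\quad
 \inter P=\left\{x : \pp_0(x)>0,\dots,\pp_{d-1}(x)>0\right\}.
\end{equation*}
Their coefficients lie in the field generated by the input data.
\end{theorem}

The polyhedron need not be simple or bounded, and its metric shape affects only the size of the coefficients. In every $\PS$-representation the degrees add up to at least the number of facets \cite[Proposition 2.1]{GH}. Hence, for $d\geq2$,
\begin{equation}
 m/d\leq\deg_\PS(d,m)\leq 100\,d\,(m+1)^4 .
\label{eq:range}
\end{equation}
The upper bound cannot be reached by a finer analysis of the constructions in \cite{Bernig,AHsimple,AH3,AB}. For polytopes, all of them take the product of the facet defining linear polynomials as one member of the representation, and this choice forces unbounded degrees already for hexagons (cf.~Proposition \ref{prop:hexagon}).

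Instead of approximating $P$ by algebraic hypersurfaces, we attach to each point a symmetric matrix of rank at most $d$, whose entries are rational functions of the slacks $b_i-a^i\cdot x$. Away from the facet hyperplanes, this matrix is positive semidefinite exactly at the points of $P$. Thus the first $d$ elementary symmetric functions of its eigenvalues describe $P$ up to a subset of these hyperplanes. A perturbation of explicitly given size then makes the description exact.

Several ingredients come from earlier work. Testing non-negativity by elementary symmetric functions is the basis of \cite{AHsimple,Averkov} and goes back, in this context, to \cite{Bernig}. Correction terms that vanish on affine hulls of faces appear in \cite{Averkov,AB}, and unbounded polyhedra are treated by forms of even degree in \cite{AH3}. The matrix $H$ of Section 2 is the inverse Hessian of the logarithmic barrier, familiar from Dikin's method \cite{Dikin}, and its expansion in minors is classical in the theory of weighted least squares (cf.~\cite{BT}).

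Section 2 contains a criterion for $\PS$-representations and estimates for two auxiliary matrices. The construction and the proof of Theorem \ref{thm:main} follow in Section 3. In Section 4 we deal with real closed fields, the running time and the hexagon example, and Section 5 lists some open questions.

\section{Polynomials, Matrices and Polyhedra}

In this section and the next, $P$ is a $d$-polyhedron with a vertex, $d\geq 1$, and the system \eqref{eq:poly} is irredundant. For $0\leq k\leq d$ let $X_k$ be the union of the affine hulls of all non-empty faces of $P$ of dimension at most $k$. In particular, $X_d=\R^d$.

The first proposition turns a description by strict inequalities into a $\PS$-representation. It rests on the familiar argument with factors of odd multiplicity (cf.~\cite[Proposition 2.1]{ABey}), applied along a chain of faces.

\begin{proposition}\label{prop:criterion}
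Let $\pp_k,\pf_k$, $0\leq k\leq d-1$, be polynomials such that
\begin{enumerate}
\item[{\rm i)}] $\pp_k\geq 0$ on $P$ for all $k$,
\item[{\rm ii)}] $\pf_k>\pp_k$ on $\R^d\setminus X_k$ for all $k$,
\item[{\rm iii)}] every point at which $\pf_0,\dots,\pf_{d-1}$ are positive belongs to $P$.
\end{enumerate}
Then $P=\PS(\pp_0,\dots,\pp_{d-1})$.
\end{proposition}

\begin{proof}
The relative interior of a face of dimension greater than $k$ does not meet $X_k$. By i) and ii), $\pf_k$ is therefore positive on it. We show by downward induction on $k$ that every $k$-face $F$ satisfies
\begin{equation}
 \left\{x\in\aff F : \pf_0(x)>0,\dots,\pf_{k-1}(x)>0\right\}\subset P.
\label{eq:face}
\end{equation}
For $k=d$ this is iii). Let $k<d$, let $F'$ be a $(k+1)$-face containing $F$, and let $\pl$ be an affine function on $\aff F'$ that vanishes on $F$ and is positive on $F'\setminus F$. Since $\pf_k$ does not vanish identically on $\aff F'$, we can write $\pf_k=\pl^e\pg$ on $\aff F'$, where $e\geq0$ and the polynomial $\pg$ does not vanish identically on $\aff F$.

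Choose a relative interior point of $F$ at which $\pg\neq0$. In a small neighbourhood of this point in $\aff F'$, the polynomials $\pf_0,\dots,\pf_{k-1}$ are positive and $\pg$ has constant sign. On the side $\pl>0$ we have $\pf_k>0$. The side $\pl<0$ lies outside $P$, so there $\pf_k\leq 0$ by the induction hypothesis. Hence $e$ is odd.

Now suppose that $x\notin P$ belongs to the left hand side of \eqref{eq:face}. After a small move within $\aff F$ we may assume that $\pg(x)\neq0$. As $e$ is odd, there are points of $\aff F'$ arbitrarily close to $x$ at which $\pf_0,\dots,\pf_k$ are all positive. They lie in $P$ by the induction hypothesis, which is impossible since $P$ is closed. This proves \eqref{eq:face}.

Finally, let $x\in\PS(\pp_0,\dots,\pp_{d-1})$ and let $k$ be minimal with $x\in X_k$. Then $x\in\aff F$ for a $k$-face $F$, and ii) gives $\pf_j(x)>0$ for all $j<k$. So $x\in P$ by \eqref{eq:face}. The other inclusion is i).
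\end{proof}

Next we pass to slack vectors. Let $n=m+1$, $[n]=\{1,\dots,n\}$, and
\begin{equation*}
 q(x):=\left(b_1-a^1\cdot x,\ \dots,\ b_m-a^m\cdot x,\ 1\right)^\trans=A\binom{x}{1}.
\end{equation*}
Since $P$ has a vertex, the $n\times(d+1)$ matrix $A$ has rank $d+1$, and so $n\geq d+1\geq2$. No two rows of $A$ are linearly dependent. Let $W\subset\R^n$ be the column space of $A$.

The letters $T$ and $B$ always denote subsets of $[n]$ with $d$ and $d+1$ elements, respectively, and $A_T$, $A_B$ are the corresponding row submatrices. We put $\Delta_B=|\det A_B|$ and call $B$ a \emph{basis} if $\Delta_B\neq0$. Let
\begin{equation*}
 \kappa:=\max\left\{\Delta_B/\Delta_{B'} : B,B'\text{ bases}\right\}\geq 1 .
\end{equation*}
Let $u(T)\in\R^n$ be the vector whose $i$-th coordinate is the determinant of $A_T$ with the $i$-th row of $A$ appended. Then $u(T)\in W$, and the absolute values of its non-zero coordinates differ by a factor of at most $\kappa$.

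For $z\in\R^n_{>0}$ we write $Z=\diag(z)$ and $z_J=\prod_{i\in J}z_i$, and we define
\begin{equation*}
 D(z):=\sum_B\frac{\Delta_B^2}{z_B}
\end{equation*}
as well as the $n\times n$ matrices $H(z)=(h_{ij})$ and $G(z)=(g_{ij})$ with entries
\begin{equation*}
 h_{ij}:=\frac1{D(z)}\sum_T\frac{u(T)_i\,u(T)_j}{z_T},\qquad
 g_{ij}:=\frac1{D(z)}\sum_T\frac{|u(T)_i\,u(T)_j|}{z_T}.
\end{equation*}
The Cauchy--Binet formula, applied to the determinant and to the cofactors of $A^\trans Z^{-1}A$, gives
\begin{equation}
 D(z)=\det(A^\trans Z^{-1}A),\qquad H(z)=A\,(A^\trans Z^{-1}A)^{-1}A^\trans .
\label{eq:H}
\end{equation}
Below, $\Vert\cdot\Vert$ is the Euclidean norm for vectors and the spectral norm for matrices, $\preceq$ is the semidefinite order, $e_i$ is the $i$-th unit vector, and $\one$ is the all-ones vector.

\begin{lemma}\label{lem:basic}
Let $z\in\R^n_{>0}$, $H=H(z)$, $G=G(z)$, and $i\neq j$.
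\begin{enumerate}
\item[{\rm i)}] If $Y$ is diagonal and $Y^2=Z$, then $Y^{-1}HY^{-1}$ is the orthogonal projection onto $Y^{-1}W$. For $w\in W\setminus\{0\}$ we have
\begin{equation*}
 \frac{ww^\trans}{w^\trans Z^{-1}w}\preceq H\preceq Z .
\end{equation*}
\item[{\rm ii)}] $|h_{ij}|\leq g_{ij}\leq\sqrt{h_{ii}h_{jj}}\leq\sqrt{z_iz_j}$, and $g_{ij}\leq\kappa\min\{z_i,z_j\}$.
\item[{\rm iii)}] If $c\neq0$ is a linear combination of $e_i$ and $e_j$, then $c^\trans Hc>0$ and
\begin{equation*}
 \Vert Hc\Vert^2\leq n\kappa^2(z_i+z_j)\,c^\trans Hc .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
i) The first statement follows from \eqref{eq:H}. In the semidefinite order, this projection lies between the projection onto the line through $Y^{-1}w$ and the identity. Multiplying by $Y$ on both sides gives the second statement.

ii) The first chain follows from the triangle inequality, the Cauchy--Schwarz inequality and $H\preceq Z$. Since $|u(T)_iu(T)_j|\leq\kappa\,u(T)_i^2$, we also have $g_{ij}\leq\kappa h_{ii}\leq\kappa z_i$, and likewise for $j$.

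iii) Rows $i$ and $j$ of $A$ are independent, so $A^\trans c\neq0$ and $c^\trans Hc>0$ by \eqref{eq:H}. A set $T$ contributes to
\begin{equation*}
 (Hc)_l=\frac1{D(z)}\sum_T\frac{u(T)_l\,(u(T)\cdot c)}{z_T}
\end{equation*}
only if $u(T)_i$ or $u(T)_j$ is non-zero, and then $u(T)_l^2\leq\kappa^2(u(T)_i^2+u(T)_j^2)$. The Cauchy--Schwarz inequality yields $(Hc)_l^2\leq\kappa^2(h_{ii}+h_{jj})\,c^\trans Hc$. It remains to sum over $l$.
\end{proof}

We also need that $H$ and $G$ are Lipschitz continuous up to the boundary of the positive orthant. For this we use the theorem of Rado and Horn \cite{Horn,Rado} in the following form: a finite family of vectors can be split into two linearly independent families if and only if no linear subspace $U$ contains more than $2\dim U$ of its members.

\begin{lemma}\label{lem:lipschitz}
Let $L:=n4^n\kappa^4$, $z\in\R^n_{>0}$ and $\epsilon\geq0$. If $z$ is replaced by $z+\epsilon\one$, then each entry of $H(z)$ and of $G(z)$ changes by at most $L\epsilon$.
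\end{lemma}

\begin{proof}
Such an entry has the form $f=D^{-1}\sum_T\gamma(T)/z_T$, where $\gamma(T)$ is $u(T)_iu(T)_j$ for $H$ and $|u(T)_iu(T)_j|$ for $G$. It suffices to show that $|\partial f/\partial z_l|\leq4^n\kappa^4$ for each $l$. With $1_J$ denoting the indicator function of $J$, we have
\begin{equation}
 \frac{\partial f}{\partial z_l}=\sum_{(T,B)}\bigl(1_B(l)-1_T(l)\bigr)\,
 \frac{\gamma(T)\,\Delta_B^2}{D^2\,z_l\,z_T\,z_B}.
\label{eq:derivative}
\end{equation}
Here we sum over the at most $4^n$ pairs in which $A_T$ has independent rows and $B$ is a basis. We group these pairs according to the monomial $z_lz_Tz_B$.

If the monomial equals $z_{B_1}z_{B_2}$ for two bases $B_1,B_2$, then $D^2z_lz_Tz_B\geq\Delta_{B_1}^2\Delta_{B_2}^2$. So each term of the group has absolute value at most $\kappa^4$.

Otherwise the terms of the group cancel. Indeed, the $2(d+1)$ rows of $A$ listed by the monomial, counted with multiplicity, cannot be split into two independent families. Hence some subspace $U$ contains more than $2\dim U$ of them. Fix $U$, and let $J$ be the index set of all rows of $A$ lying in $U$. Every pair of the group satisfies
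\begin{equation*}
 1_J(l)+\#(T\cap J)+\#(B\cap J)>2\dim U .
\end{equation*}
Therefore $l\in J$, and both $T\cap J$ and $B\cap J$ index bases of the space $U$. Let $\alpha>0$ be the absolute determinant of the matrix expressing the second of these bases in terms of the first, and put
\begin{equation*}
 T'=(T\setminus J)\cup(B\cap J),\qquad B'=(B\setminus J)\cup(T\cap J).
\end{equation*}
Then $u(T')=\pm\alpha\,u(T)$ and $\Delta_{B'}=\Delta_B/\alpha$. The map $(T,B)\mapsto(T',B')$ is an involution of the group. It preserves $\gamma(T)\Delta_B^2$ and, since $l\in J$, it reverses the sign of $1_B(l)-1_T(l)$. So the group contributes $0$ to \eqref{eq:derivative}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We keep the notation of Section 2 and fix the constants
\begin{equation*}
 N:=3n^2,\qquad\Lambda:=4^N\kappa^4 .
\end{equation*}
Since $n\geq2$, we have
\begin{equation}
 \Lambda\geq\max\left\{6L,\ 16n^4\kappa^4,\ N2^{N-1}\kappa+2\right\}.
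\label{eq:Lambda}
\end{equation}
For a symmetric $n\times n$ matrix $M$, let $\lambda_1(M)\geq\dots\geq\lambda_n(M)$ be its eigenvalues and $\sigma_k(M)$ their $k$-th elementary symmetric function.

Let $y\in W$ be a unit vector and let $\epsilon\geq0$. We allow $\epsilon=0$ only if $y$ has no zero coordinate. Put $z_i=y_i^2+\epsilon$, $H=H(z)$ and $G=G(z)$. For $1\leq i<j\leq n$ we set
\begin{equation}
\begin{aligned}
 c_{ij}&:=y_je_i-y_ie_j, &\qquad v_{ij}&:=c_{ij}^\trans Hc_{ij}+(g_{ij}+h_{ij})\,y_iy_j+\epsilon,\\
 t_{ij}&:=\frac{g_{ij}\,y_iy_j}{z_iz_j}, & \omega_{ij}&:=1-(1-t_{ij})^N+y_iy_j .
\end{aligned}
\label{eq:blocks}
\end{equation}
The matrix announced in the introduction is
\begin{equation}
 C(y,\epsilon):=\sum_{i<j}\frac{\omega_{ij}}{v_{ij}}\,(Hc_{ij})(Hc_{ij})^\trans .
\label{eq:C}
\end{equation}
Expanding the quadratic form gives
\begin{equation}
 v_{ij}=h_{ii}y_j^2+h_{jj}y_i^2+(g_{ij}-h_{ij})\,y_iy_j+\epsilon ,
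\label{eq:v}
\end{equation}
and thus $2(v_{ij}-\epsilon)-c_{ij}^\trans Hc_{ij}=h_{ii}y_j^2+h_{jj}y_i^2+2g_{ij}y_iy_j$. From Lemma \ref{lem:basic} ii) and iii) we get
\begin{equation}
 v_{ij}\geq\tfrac12\,c_{ij}^\trans Hc_{ij}+\epsilon>0\qquad\text{and}\qquad|t_{ij}|\leq1 .
\label{eq:vpos}
\end{equation}
In particular, $C(y,\epsilon)$ is well defined. Lemma \ref{lem:basic} i) with $w=y$ shows that $h_{ii}\geq y_i^2/n$. Hence, by \eqref{eq:v},
\begin{equation}
 v_{ij}\geq\frac2n\,y_i^2y_j^2\qquad\text{if }y_iy_j\geq0 .
\label{eq:vsame}
\end{equation}

The following lemma is the heart of the construction. It shows that $C(y,0)$ detects a violated inequality.

\begin{lemma}\label{lem:sign}
Let $y\in W$ be a unit vector without zero coordinates, and suppose that $y$ has coordinates of both signs. Then $\sigma_k(C(y,0))<0$ for some $k\in\{1,\dots,d\}$.
\end{lemma}

\begin{proof}
Let $Y=\diag(y)$. By Lemma \ref{lem:basic} i), $\Pi=Y^{-1}HY^{-1}$ is an orthogonal projection of rank $d+1$ with $\Pi\one=\one$. Put $r_{ij}=\Pi(e_i-e_j)$ and $V_{ij}=v_{ij}/(y_iy_j)^2$. Since $Yc_{ij}=y_iy_j(e_i-e_j)$, we have
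\begin{equation*}
 C(y,0)=YMY\quad\text{with}\quad M=\sum_{i<j}\frac{\omega_{ij}}{V_{ij}}\,r_{ij}r_{ij}^\trans .
\end{equation*}
Furthermore, $\Vert r_{ij}\Vert^2=c_{ij}^\trans Hc_{ij}/(y_iy_j)^2$, and $|\Pi_{ij}|\leq g_{ij}/|y_iy_j|=|t_{ij}|$.

All $r_{ij}$ lie in the image of $\Pi$ and are orthogonal to $\one$, so $C(y,0)$ has rank at most $d$. If $\sigma_1,\dots,\sigma_d$ were all non-negative at $C(y,0)$, then $\det(\lambda I+C(y,0))$ would be positive for all $\lambda>0$, and $C(y,0)$ would be positive semidefinite. It is therefore enough to show that $M$ is not positive semidefinite.

Call a pair $i<j$ \emph{mixed} if $y_iy_j<0$ and \emph{pure} otherwise. From \eqref{eq:blocks}, \eqref{eq:vpos}, \eqref{eq:vsame}, $g_{ij}+h_{ij}\geq0$ and Bernoulli's inequality we obtain
\begin{equation}
\begin{aligned}
 &0<\omega_{ij}\leq\tfrac32, &\quad& V_{ij}\geq\max\left\{\Vert r_{ij}\Vert^2,\tfrac2n\right\} &\quad&\text{for pure pairs},\\
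 &\omega_{ij}<-N|t_{ij}|, && V_{ij}\leq\Vert r_{ij}\Vert^2\leq2 &&\text{for mixed pairs}.
\end{aligned}
\label{eq:pairs}
\end{equation}
There is at least one mixed pair. Let $\tau$ be the sum of $|t_{ij}|$ over all mixed pairs. If $\tau\geq1/4$, then \eqref{eq:pairs} gives
\begin{equation*}
 \tr M<\tfrac32\tbinom n2-N\tau\leq0,
\end{equation*}
and we are done.

Now let $\tau<1/4$. Let $\chi$ be the incidence vector of $S=\{i:y_i<0\}$, and let $\xi=\Pi\chi-\chi$. Because $\Pi\one=\one$, we have
\begin{equation*}
 \xi_i=-\sum_{j\notin S}\Pi_{ij}\quad(i\in S),\qquad
 \xi_i=\sum_{j\in S}\Pi_{ij}\quad(i\notin S).
\end{equation*}
Consequently $\sum_{i\in S}|\xi_i|\leq\tau$ and $\sum_{i\notin S}|\xi_i|\leq\tau$. Observe that $\chi\cdot r_{ij}=(\chi_i-\chi_j)+(\xi_i-\xi_j)$. For a mixed pair this gives $|\chi\cdot r_{ij}|\geq1-2\tau\geq1/2$, whereas
\begin{equation*}
 \sum_{\text{pure}}(\chi\cdot r_{ij})^2=\sum_{\text{pure}}(\xi_i-\xi_j)^2
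 \leq\#S\sum_{i\in S}\xi_i^2+(n-\#S)\sum_{i\notin S}\xi_i^2\leq n\tau^2 .
\end{equation*}
With \eqref{eq:pairs} we conclude that
\begin{equation*}
 \chi^\trans M\chi<\frac{3n}4\,n\tau^2-\frac{N\tau}8=\frac38\,n^2\tau\,(2\tau-1)\leq0 .\qedhere
\end{equation*}
\end{proof}

Inside $P$ we need lower bounds for the same functions. For $0\leq k\leq d-1$ let
\begin{equation*}
 \mathcal J_k:=\left\{\supp q(x) : x\in\R^d\setminus X_k\right\},\qquad
 \ps_k(y):=\sum_{J\in\mathcal J_k}\ \prod_{i\in J}y_i^2,
\end{equation*}
where $\supp$ denotes the index set of the non-zero coordinates. The polynomial $\ps_k$ has degree at most $2n$. With $y(x):=q(x)/\Vert q(x)\Vert$ we have
\begin{equation}
 0<\ps_k(y(x))\leq2^n\qquad\text{for }x\notin X_k .
\label{eq:s}
\end{equation}

\begin{lemma}\label{lem:lower}
Let $y\in W$ be a unit vector with positive coordinates. Then
\begin{equation*}
 \sigma_{k+1}(C(y,0))\geq\Lambda^{-n}\,\ps_k(y)^2,\qquad0\leq k\leq d-1 .
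\end{equation*}
\end{lemma}

\begin{proof}
We first compare $C=C(y,0)$ with $H$. We have $\omega_{ij}\geq y_iy_j$, and $v_{ij}\leq4y_i^2y_j^2$ by \eqref{eq:v} and Lemma \ref{lem:basic} ii). Moreover,
\begin{equation*}
 \sum_{i<j}\frac{c_{ij}c_{ij}^\trans}{y_iy_j}
 =(y_1+\dots+y_n)\diag(y)^{-1}-\one\one^\trans\succeq I-\one\one^\trans .
\end{equation*}
Hence $C\succeq0$ and $4C\succeq H^2-(H\one)(H\one)^\trans$. By the interlacing of eigenvalues under a perturbation of rank one,
\begin{equation}
 \lambda_j(C)\geq\tfrac14\,\lambda_{j+1}(H)^2,\qquad1\leq j\leq d .
\label{eq:interlace}
\end{equation}

To estimate the eigenvalues of $H$ we use the pointed $(d+1)$-dimensional cone $K=W\cap\R^n_{\geq0}$. For $y'\in K$, the smallest face of $K$ containing $y'$ spans the space
\begin{equation*}
 W(y')=\{w\in W:\supp w\subset\supp y'\}.
\end{equation*}
For $J\subset[n]$ let
\begin{equation*}
 \delta(J):=\min\left\{\dim W(y') : y'\in K,\ J\subset\supp y'\right\}.
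\end{equation*}
Clearly $\delta(\emptyset)=0$. We establish three further properties.

(a) \emph{$\delta(J\cup\{i\})\leq\delta(J)+1$.} Let $y'$ attain the minimum for $J$, and let $F$ be the smallest face of $K$ containing $y'$. We may assume $y'_i=0$, so that $F$ lies in the proper face $\{w\in K:w_i=0\}$. The faces of dimension $\dim F+1$ containing $F$ together span $W$, since they correspond to the extreme rays of the image of $K$ in $W/W(y')$. So the $i$-th coordinate does not vanish identically on one of them. The support of a relative interior point of that face contains $J\cup\{i\}$.

(b) \emph{$\delta(J)\geq k+2$ for $J\in\mathcal J_k$.} Let $J=\supp q(x)$ with $x\notin X_k$, and let $y'\in K$ with $J\subset\supp y'$. Since $n\in J$, the vector $y'$ is a positive multiple of $q(x')$ for some $x'\in P$. Let $F$ be the smallest face of $P$ containing $x'$. Every facet hyperplane through $x'$ contains $x$, and so $x\in\aff F$. Thus $\dim F\geq k+1$ and $\dim W(y')=\dim F+1\geq k+2$.

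(c) \emph{If $J\neq\emptyset$ and $\mu=\min_{i\in J}y_i$, then $\lambda_{\delta(J)}(H)\geq(\mu/(n\kappa))^2$.} By Carath\'eodory's theorem, $y$ is a sum of at most $n$ vectors on extreme rays of $K$. Each of them is a multiple of some $u(T)$, so its non-zero coordinates differ by a factor of at most $\kappa$. Let $y'$ be the sum of those summands that have a coordinate of size at least $\mu/n$. Then $J\subset\supp y'$, and $y_i\geq y'_i\geq\mu/(n\kappa)$ for all $i\in\supp y'$. For every unit vector $w\in W(y')$, Lemma \ref{lem:basic} i) now gives
\begin{equation*}
 w^\trans Hw\geq\frac1{w^\trans Z^{-1}w}\geq\left(\frac\mu{n\kappa}\right)^2 .
\end{equation*}
Since $\dim W(y')\geq\delta(J)$, the min-max principle yields (c).

Choose $J\in\mathcal J_k$ with $\prod_{i\in J}y_i^2\geq2^{-n}\ps_k(y)$. By (a) and (b) it has at least $k+2$ elements. Let $\mu_0\leq\mu_1\leq\cdots$ be the numbers $y_i$, $i\in J$. For $0\leq j\leq k$, deleting the indices of the $j$ smallest of them leaves a set with $\delta\geq k+2-j$. So (c) gives $\lambda_{k+2-j}(H)\geq(\mu_j/(n\kappa))^2$. As all $y_i\leq1$, it follows that
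\begin{equation*}
 \lambda_2(H)\cdots\lambda_{k+2}(H)\geq(n\kappa)^{-2n}\prod_{i\in J}y_i^2\geq(2n^2\kappa^2)^{-n}\,\ps_k(y).
\end{equation*}
Together with \eqref{eq:interlace} this shows
\begin{equation*}
 \sigma_{k+1}(C)\geq\lambda_1(C)\cdots\lambda_{k+1}(C)\geq(16n^4\kappa^4)^{-n}\,\ps_k(y)^2,
\end{equation*}
and \eqref{eq:Lambda} completes the proof.
\end{proof}

For $\epsilon>0$ the matrix $C(y,\epsilon)$ is also defined on the facet hyperplanes. We measure the effect of $\epsilon$ by the rational function
\begin{equation*}
 \Phi(y,\epsilon):=\sum_{i<j}\left(1+\frac{y_i^2y_j^2}{v_{ij}}\right)\geq1 .
\end{equation*}
It may be large outside $P$, but \eqref{eq:vsame} implies that
\begin{equation}
 \Phi(y,\epsilon)\leq n^3\qquad\text{if }y\geq0 .
\label{eq:Phi}
\end{equation}

\begin{lemma}\label{lem:perturb}
Let $y\in W$ be a unit vector without zero coordinates, and let $0<\theta\leq1$. Then for $1\leq k\leq d$
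\begin{equation*}
 \left|\sigma_k(C(y,\theta^3))-\sigma_k(C(y,0))\right|\leq\Lambda^{3n}\,\theta\,\Phi(y,\theta^3).
\end{equation*}
\end{lemma}

\begin{proof}
We use \eqref{eq:Lambda} throughout. Fix $i<j$, omit the subscript $ij$, and put $\rho=|y_iy_j|$ and $E=(Hc)(Hc)^\trans/v$.

First let $\epsilon\in[0,1]$ be arbitrary and $\zeta=\max\{z_i,z_j\}$, so that $\rho\leq\zeta\leq2$. Lemma \ref{lem:basic} iii) and \eqref{eq:vpos} give $\Vert E\Vert\leq4n\kappa^2\zeta$, and Lemma \ref{lem:basic} ii) gives $|t|\leq\kappa\rho/\zeta$. The function $1-(1-t)^N$ vanishes at $0$ and has Lipschitz constant $N2^{N-1}$ on $[-1,1]$. Therefore
\begin{equation}
 \Vert E\Vert\leq\Lambda\zeta,\qquad|\omega|\leq\Lambda\rho/\zeta\leq\Lambda,\qquad\Vert\omega E\Vert\leq\Lambda^2\rho .
\label{eq:size}
\end{equation}

From now on let $\epsilon=\theta^3$. Letters with a prime refer to $(y,\epsilon)$ and letters without a prime to $(y,0)$. We claim that
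\begin{equation}
 \Vert\omega'E'-\omega E\Vert\leq\Lambda^3\theta\left(1+\rho^2/v'\right).
\label{eq:term}
\end{equation}
For $\rho\leq\theta$ this follows from \eqref{eq:size}. So let $\rho>\theta$, whence $\epsilon\leq\theta\rho^2$. The number $\beta=\rho^2/(z'_iz'_j)\in(0,1]$ satisfies $1-\beta\leq\epsilon/y_i^2+\epsilon/y_j^2\leq\epsilon/\rho^2$. By Lemma \ref{lem:lipschitz},
\begin{equation*}
 |t'-t|=\left|\beta\,\frac{g'-g}{y_iy_j}-(1-\beta)\,t\right|
 \leq\frac{L\epsilon}\rho+\frac\epsilon{\rho^2}\leq2L\theta,
\end{equation*}
and hence $|\omega'-\omega|\leq\Lambda^2\theta$.

The same lemma and \eqref{eq:v} give $\Vert H'-H\Vert\leq nL\epsilon$ and $|v'-v|\leq3L\epsilon$. We also have $\Vert c\Vert\leq1$, $\Vert H\Vert\leq1$, $\Vert H'\Vert\leq2$ and $\Vert E\Vert\leq\Lambda$. The identity
\begin{equation*}
 v'(E'-E)=(H'c)(H'c)^\trans-(Hc)(Hc)^\trans-(v'-v)E
\end{equation*}
thus leads to
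\begin{equation*}
 \Vert E'-E\Vert\leq(3nL+3L\Lambda)\,\epsilon/v'\leq\Lambda^2\theta\rho^2/v' .
\end{equation*}
Now \eqref{eq:term} follows from $\omega'E'-\omega E=\omega'(E'-E)+(\omega'-\omega)E$.

Summing \eqref{eq:term} over all pairs gives $\Vert C'-C\Vert\leq\Lambda^3\theta\,\Phi(y,\epsilon)$. By Weyl's inequality, the same bound holds for $|\lambda_l(C')-\lambda_l(C)|$, $1\leq l\leq n$. All these eigenvalues have absolute value at most $\Lambda^3$ by \eqref{eq:size}. So
\begin{equation*}
 |\sigma_k(C')-\sigma_k(C)|\leq k\tbinom nk\Lambda^{3k}\,\theta\,\Phi(y,\epsilon),
\end{equation*}
and the lemma follows since $k\binom nk\leq\Lambda$ and $k\leq n-1$.
\end{proof}

It remains to clear denominators. For this we regard $y_1,\dots,y_n,\epsilon$ as indeterminates, with $z_i=y_i^2+\epsilon$ as before. By the \emph{weight} of a polynomial we mean its degree when each $y_i$ counts $1$ and $\epsilon$ counts $2$. Let
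\begin{equation*}
 \Omega:=(z_1\cdots z_n)^2D(z),\qquad Q(y,\epsilon):=\Omega^{d(N+1)}\prod_{i<j}(\Omega\,v_{ij}).
\end{equation*}

\begin{lemma}\label{lem:degree}
The functions $Q\,\Phi$ and $Q\,\sigma_k(C)$, $1\leq k\leq d$, are polynomials in $(y,\epsilon)$ of weight at most $16dn^3$. They are invariant under $y\mapsto-y$.
\end{lemma}

\begin{proof}
The invariance is clear from \eqref{eq:blocks} and \eqref{eq:C}. As a polynomial in $z$, $\Omega$ has degree $2n-d-1$. The entries of $\Omega H$ and $\Omega G$ are polynomials in $z$ of degree at most $2n-d$ that are divisible by $z_1\cdots z_n$. Hence $\Omega$ and $\Omega t_{ij}$ are polynomials of weight at most $4n-4$, while $\Omega v_{ij}$ and the entries of $\eta_{ij}=\Omega Hc_{ij}$ are polynomials of weight at most $4n$. It follows that $\Omega^N\omega_{ij}$ is a polynomial of weight at most $4nN$.

The function $\sigma_k(C)$ is the sum of the principal $k\times k$ minors of $C$. The Cauchy--Binet formula, applied to \eqref{eq:C}, gives
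\begin{equation}
 Q\,\sigma_k(C)=\Omega^{(d-k)(N+1)}\sum_{\mathcal E}\det(\eta_e\cdot\eta_f)_{e,f\in\mathcal E}
 \prod_{e\in\mathcal E}(\Omega^N\omega_e)\prod_{e\notin\mathcal E}(\Omega v_e),
\label{eq:expansion}
\end{equation}
where $\mathcal E$ runs through all sets of $k$ pairs $i<j$. This is a polynomial of weight at most
\begin{equation*}
 4n\left[(d-k)(N+1)+2k+kN+\tbinom n2-k\right]=4n\left[d(N+1)+\tbinom n2\right]\leq16dn^3 .
\end{equation*}
The same bound holds for $Q$. It also holds for $Q\,y_i^2y_j^2/v_{ij}$, which arises from $Q$ by replacing the factor $\Omega v_{ij}$ with $\Omega y_i^2y_j^2$.
\end{proof}

We can now define the polynomials. For $0\leq k\leq d-1$ and $\alpha\in\{1,2\}$ let $\theta_k=\theta_k(y):=\Lambda^{-5n}\ps_k(y)^2$ and
\begin{equation}
 \pr_{k,\alpha}(y):=Q(y,\theta_k^3)\left[\sigma_{k+1}\bigl(C(y,\theta_k^3)\bigr)-\alpha\,\Lambda^{3n}\,\theta_k\,\Phi(y,\theta_k^3)\right].
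\label{eq:r}
\end{equation}
The polynomial $\theta_k$ is even and has degree at most $4n$. By Lemma \ref{lem:degree}, $\pr_{k,\alpha}$ is therefore an even polynomial of degree at most $6n\cdot16dn^3+4n\leq100dn^4$. Consequently
\begin{equation}
\begin{split}
 \pf_k(x)&:=\Vert q(x)\Vert^{100dn^4}\,\pr_{k,1}(y(x)),\\
 \pp_k(x)&:=\Vert q(x)\Vert^{100dn^4}\,\pr_{k,2}(y(x))
\end{split}
\label{eq:p}
\end{equation}
are polynomials in $x$ of degree at most $100dn^4$. Their coefficients lie in the field generated by the entries of $A$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may delete redundant inequalities. Suppose first that $P$ has a vertex. We check the three conditions of Proposition \ref{prop:criterion} for the polynomials \eqref{eq:p}, writing $y=y(x)$. If $x\notin X_k$, then $0<\theta_k\leq1$ by \eqref{eq:s}, and so $Q(y,\theta_k^3)>0$ by \eqref{eq:vpos}. This applies for all $k\leq d-1$ whenever $x$ lies on no facet hyperplane.

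i) Let $x\in\inter P$. By Lemma \ref{lem:perturb}, \eqref{eq:Phi} and Lemma \ref{lem:lower}, the bracket in \eqref{eq:r} with $\alpha=2$ is at least
\begin{equation*}
 \sigma_{k+1}(C(y,0))-3n^3\Lambda^{3n}\theta_k\geq\left(\Lambda^{-n}-3n^3\Lambda^{-2n}\right)\ps_k(y)^2>0 .
\end{equation*}
Thus $\pp_k>0$ on $\inter P$, and $\pp_k\geq0$ on $P$ by continuity.

ii) For $x\notin X_k$, the difference $\pf_k(x)-\pp_k(x)$ is a positive multiple of $\theta_k\Phi(y,\theta_k^3)>0$.

iii) Suppose that $\pf_0,\dots,\pf_{d-1}$ are positive at a point $x\notin P$. After a small move we may assume that $x$ lies on no facet hyperplane. Lemma \ref{lem:perturb} then gives
\begin{equation*}
 \sigma_{k+1}(C(y,0))\geq\sigma_{k+1}\bigl(C(y,\theta_k^3)\bigr)-\Lambda^{3n}\theta_k\Phi(y,\theta_k^3)>0,\qquad0\leq k\leq d-1 .
\end{equation*}
But $y_n>0$, and $y$ has a negative coordinate because $x\notin P$. This contradicts Lemma \ref{lem:sign}.

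Hence $P=\PS(\pp_0,\dots,\pp_{d-1})$. The set where all $\pp_k$ are positive is an open subset of $P$, and by i) it contains $\inter P$. So it equals $\inter P$.

If $P$ has no vertex, let $l$ be the dimension of its lineality space. After a linear change of coordinates, defined over the field of the input data, we have $P=P'\times\R^l$. Here $P'$ is a $(d-l)$-polyhedron with a vertex and $m$ facets. We take the $d-l$ polynomials constructed for $P'$ (none if $l=d$) and add $l$ copies of the constant $1$.
\end{proof}

\section{Remarks}

The proof uses only $d-l$ non-constant polynomials for a $d$-polyhedron with $l$-dimensional lineality space. This is the minimal number \cite[Theorem 1.2]{AB}. Since the degrees are now bounded uniformly, the result also extends to other fields.

\begin{corollary}\label{cor:fields}
Let $R$ be a real closed field, and let $P\subset R^d$ be the solution set of $m$ non-strict linear inequalities. Then $P$ is the solution set of $d$ non-strict polynomial inequalities over $R$ of degree at most $100\,d\,(m+1)^4$.
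\end{corollary}

\begin{proof}
First let $R=\R$. The case $P=\emptyset$ is trivial, and the case $\dim P=d$ is Theorem \ref{thm:main}. Otherwise we describe $P$ within $\aff P$ by $\dim P\leq d-1$ polynomials and extend them to $\R^d$. One further inequality $-\sum_j\pl_j^2\geq0$ with affine functions $\pl_j$ cuts out $\aff P$.

For fixed $d$ and $m$ only finitely many coefficients are involved, so the assertion is a first-order sentence in the language of ordered fields. By the Tarski--Seidenberg principle (see \cite[Chapter 5]{BCR}), such a sentence holds in every real closed field if it holds in $\R$.
\end{proof}

In \cite[Section 5]{GH}, Gr\"otschel and Henk ask for efficient algorithms that produce short $\PS$-representations. Our formulas provide one in every fixed dimension.

\begin{corollary}\label{cor:time}
Let $d$ be fixed. From a rational $\mathcal H$-representation of a $d$-polyhedron, the coefficients of the polynomials in Theorem \ref{thm:main} can be computed in time polynomial in the encoding length of the input.
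\end{corollary}

\begin{proof}
Redundant inequalities and the lineality space are removed by linear programming and linear algebra. The $O(n^{d+1})$ maximal minors of $A$ determine $\kappa$ and the vectors $u(T)$, and $\Lambda^{5n}$ has polynomial encoding length. To find $\mathcal J_k$, we list the $O(n^d)$ non-empty intersections of at most $d$ facet hyperplanes, including $\R^d$. For each of them that is not contained in the affine hull of a face of dimension at most $k$, we record which coordinates of $q$ do not vanish identically on it.

By \eqref{eq:expansion} and \eqref{eq:r}, the polynomial $\pr_{k,2}$ is obtained from these data by a bounded number of nested sums and products, each with polynomially many members. We expand it at $y=s\,q(x)$, where $s$ is a new variable. All intermediate results are polynomials in $d+1$ variables whose degrees and encoding lengths are polynomially bounded. Replacing $s^{2j}$ by $\Vert q(x)\Vert^{100dn^4-2j}$ gives $\pp_k$.
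\end{proof}

One can also exchange degree for number. If we split the facets into groups of at most $b$ and apply Theorem \ref{thm:main} to each group, we obtain $d\lceil m/b\rceil$ polynomials of degree at most $100\,d\,(b+1)^4$. For polygons and degrees up to $m/\log_2m$, the asymptotically optimal bounds of \cite{ABey} are much better.

Finally, we show why the product of the facet defining polynomials had to be given up. Let $P_\infty=\PS(\pl_1,\pl_2,\pl_3)\subset\R^2$ be a triangle, where the $\pl_i$ are affine functions with gradients of length $1$. Push the midpoint of each edge outwards by $1/\nu$, and let $P_\nu$ be the convex hull of $P_\infty$ and these three points. For large $\nu$ this is a hexagon. Let $\pg_\nu$ be the product of its six edge defining affine functions, normalized in the same way.

\begin{proposition}\label{prop:hexagon}
If $P_\nu=\PS(\pg_\nu,\pp_\nu)$ for all large $\nu$, then $\deg\pp_\nu\to\infty$.
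\end{proposition}

\begin{proof}
We have $\pg_\nu\to(\pl_1\pl_2\pl_3)^2$. Let $x\notin P_\infty$ lie on none of the three edge lines. For large $\nu$ we then have $x\notin P_\nu$ and $\pg_\nu(x)>0$, and hence $\pp_\nu(x)<0$.

Suppose that the degrees are bounded along a subsequence. After scaling by positive numbers, a further subsequence of the $\pp_\nu$ converges to a polynomial $\pp\neq0$. It satisfies $\pp\geq0$ on $P_\infty$ and $\pp\leq0$ outside $P_\infty$. So $\pp$ changes sign across the edge on the line $\pl_1=0$, and $\pl_1$ is a factor of $\pp$ of odd multiplicity. But then $\pp$ changes sign at all but finitely many points of this line, and it takes positive values outside $P_\infty$. This is a contradiction.
\end{proof}

\section{Outlook}

By \eqref{eq:range}, the growth of $\deg_\PS(d,m)$ in fixed dimension $d\geq2$ lies between $m$ and $m^4$. We do not expect the exponent $4$ to be optimal. A factor of order $m^2$ comes from the exponent $N$ and from the denominators $v_{ij}$, and a factor of order $m$ comes from the perturbation $\theta_k$. Is a bound linear in $m$ possible, at least for polygons?

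A second question concerns variable dimension. Polynomials of the degrees considered here may then have exponentially many coefficients, so one should ask for short arithmetic circuits instead. By \eqref{eq:H}, the matrix $H$ can be evaluated by linear algebra, but our formulas for $G$ and $\ps_k$ are sums of exponentially many terms. We do not know whether Corollary \ref{cor:time} has an analogue for circuits when $d$ is part of the input.

For the applications to combinatorial optimization suggested in \cite{GH}, Theorem \ref{thm:main} shows that a bad metric shape does not force high degrees. Up to a polynomial, the degree needed in a shortest $\PS$-representation is determined by the dimension and the number of facets. The coefficients in \eqref{eq:p}, however, involve high powers of $\kappa$, and we make no claim that these particular polynomials are suited to numerical computation.

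\begin{thebibliography}{99}

\bibitem{Averkov} G.~Averkov, \emph{Representing elementary semi-algebraic sets by a few polynomial inequalities: a constructive approach}, preprint (2008), arXiv:0804.2134.

\bibitem{ABey} G.~Averkov and C.~Bey, \emph{Description of polygonal regions by polynomials of bounded degree}, Monatsh. Math. \textbf{162} (2011); arXiv:1002.0941.

\bibitem{AB} G.~Averkov and L.~Br\"ocker, \emph{Minimal polynomial descriptions of polyhedra and special semialgebraic sets}, Adv. Geom. \textbf{12} (2012); arXiv:1002.0921.

\bibitem{AH3} G.~Averkov and M.~Henk, \emph{Three-dimensional polyhedra can be described by three polynomial inequalities}, Discrete Comput. Geom. \textbf{42} (2009); arXiv:0807.2137.

\bibitem{AHsimple} G.~Averkov and M.~Henk, \emph{Representing simple $d$-dimensional polytopes by $d$ polynomials}, Math. Program. \textbf{126} (2011); arXiv:0709.2099.

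\bibitem{BT} A.~Ben-Tal and M.~Teboulle, \emph{A geometric property of the least squares solution of linear equations}, Linear Algebra Appl. \textbf{139} (1990), 165--170.

\bibitem{Bernig} A.~Bernig, \emph{Constructions for the theorem of Br\"ocker and Scheiderer}, Diplomarbeit, Universit\"at Dortmund, 1998.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{BGH} H.~Bosse, M.~Gr\"otschel and M.~Henk, \emph{Polynomial inequalities representing polyhedra}, Math. Program. \textbf{103} (2005), 35--44.

\bibitem{BM} J.~Bur\'esi and L.~Mah\'e, \emph{Reducing inequalities with bounds}, Math. Z. \textbf{227} (1998), 231--243.

\bibitem{Dikin} I.~I.~Dikin, \emph{Iterative solution of problems of linear and quadratic programming}, Soviet Math. Dokl. \textbf{8} (1967), 674--675.

\bibitem{GH} M.~Gr\"otschel and M.~Henk, \emph{The representation of polyhedra by polynomial inequalities}, Discrete Comput. Geom. \textbf{29} (2003), 485--504; arXiv:math/0203268.

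\bibitem{Horn} A.~Horn, \emph{A characterization of unions of linearly independent sets}, J. London Math. Soc. \textbf{30} (1955), 494--496.

\bibitem{Rado} R.~Rado, \emph{A combinatorial theorem on vector spaces}, J. London Math. Soc. \textbf{37} (1962), 351--353.

\bibitem{Ziegler} G.~M.~Ziegler, \emph{Lectures on polytopes}, Springer, New York, 1995.

\end{thebibliography}

\end{document}
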